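\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\uE}{\underline{\mathrm{E}}}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{IntroA}{Corollary \ref{cor:torsion-free}}
\newtheorem*{IntroB}{Theorem \ref{thm:main}}
\newtheorem*{IntroC}{Corollary \ref{cor:Gcd}}

\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
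\newtheorem{Question}[Lemma]{Question}
\newtheorem{Remark}[Lemma]{Remark}

\title[Dimensions of linear groups]{On the homological and cohomological dimensions of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20J05, 20H20, 18G20}
\keywords{Linear Group, Cohomological Dimension, Homological Dimension, Smith Theory}

\begin{document}

\begin{abstract}
We prove that a torsion-free linear group $G$ over a field of characteristic zero satisfies $\cd G \le 2\hd G+1$, whatever its cardinality. Thus $G$ has a finite dimensional Eilenberg--Mac Lane space if and only if its finitely generated subgroups have bounded cohomological dimension. The proof applies Smith theory to tensor powers of $G$, taken over subfields cut out by elementary submodels. For linear groups with torsion we obtain corresponding bounds on the rational and Gorenstein cohomological dimensions.
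\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Throughout, groups are discrete, and unless stated otherwise a \emph{linear group} is a subgroup of $\GL_d(K)$ for some field $K$ of characteristic zero. We write $\hd G$ and $\cd G$ for the homological and cohomological dimensions of $G$ over $\ZZ$.

Alperin and Shalen, extending work of Serre \cite{Serre}, showed that a finitely generated linear group has finite virtual cohomological dimension if and only if the Hirsch lengths of its finitely generated unipotent subgroups are bounded \cite{AlperinShalen}. Here we deal with the passage from finitely generated linear groups to arbitrary ones:
\begin{quote}
If the finitely generated subgroups of a linear group $G$ have bounded cohomological dimension, is $\cd G$ finite?
\end{quote}

Homology commutes with directed unions, so $\hd G$ is the supremum of the homological dimensions of the finitely generated subgroups. For countable groups $\hd G\le \cd G\le \hd G+1$ \cite[Theorem 4.6]{Bieri}. The question therefore asks whether $\hd G<\infty$ implies $\cd G<\infty$. The general estimate for the projective dimension of flat modules \cite{Simson} gives
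\[ \cd G\le \hd G+k+1 \qquad\text{if } |G|\le\aleph_k . \]
This says nothing once $|G|\ge\aleph_\omega$. Even for subgroups of $\GL_d(\mathbb{C})$ it answers the question only under the extra hypothesis $2^{\aleph_0}<\aleph_\omega$.

For general groups the dependence on cardinality is real. An abelian locally finite group of cardinality $\aleph_k$ has rational homological dimension $0$ and rational cohomological dimension $k+1$, see \cite{DKLT}. Cardinality also enters the work of Bridson and Kropholler on elementary amenable groups \cite{BridsonKropholler}, and the recent estimates for the Gorenstein cohomological dimension due to Emmanouil--Golfis--Ren \cite{EGR} and Stergiopoulou \cite{Stergiopoulou}. We know of no bound in the literature for linear groups which is independent of cardinality.

We answer the question positively.

\begin{IntroA}
If $G$ is a torsion-free linear group then $\hd G\le \cd G\le 2\hd G+1$.
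\end{IntroA}

This is a case of a result which allows torsion. For any group $G$ put
\[ h(G)=\sup\{\hd B : B \text{ is a torsion-free subgroup of } G\}. \]
Finitely generated linear groups are virtually torsion-free by Selberg's lemma. So for linear $G$, the invariant $h(G)$ is finite exactly when the finitely generated subgroups have bounded virtual cohomological dimension.

\begin{IntroB}
Let $G$ be a linear group and $R$ a subring of $\QQ$. If an $RG$-module $L$ is projective over every finite subgroup of $G$, then $\pd_{RG}L\le 2h(G)+1$.
\end{IntroB}

We do not know whether the factor $2$ is needed.

The proof is an induction on cardinality, in the tradition of Osofsky \cite{Osofsky}. We arrange it so that the bar resolution of $G$ is built up one countable piece at a time, each piece being attached along finitely many subgroups. This way of exhausting a large set goes back to Davies \cite{Davies}, and its form with chains of elementary submodels to Milovich \cite{Milovich}. The cost of a step is governed by the homology of a coset complex. The dimensions of these complexes are unbounded, and the main task is to show that their homology vanishes from degree $h(G)$ onwards.

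To do so we identify each coset complex with a complex of commuting elements of order $p$ in an auxiliary group, constructed in Section \ref{section:powers}. Complexes of commuting elements are treated in Section \ref{section:Smith} by Smith theory. The use of nerves of fixed point sets there follows the Helly-type arguments of Farb \cite{Farb} and of Arzhantseva et al.\ \cite{ABJLMS}.

In Section \ref{section:torsion} we apply Theorem \ref{thm:main} to the Gorenstein cohomological dimension $\Gcd G$ and to $\uE G$, the classifying space for proper actions.

\begin{IntroC}
If $G$ is a linear group then $h(G)\le\Gcd G\le 2h(G)+1$ and $\cd_{\QQ}G\le 2h(G)+1$.
\end{IntroC}

\section{Preliminaries}\label{section:preliminaries}

From now on $R$ is a subring of $\QQ$. Unlabelled tensor products are over $\ZZ$ and carry the diagonal action.

\subsection{Countable Groups}

We use two standard facts. A group of finite virtual cohomological dimension has a finite dimensional model for $\uE$, by Serre's construction \cite{Serre}, \cite[\S VIII.11]{Brown}. Over a countable ring every flat module has projective dimension at most one \cite{Simson}.

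\begin{Lemma}\label{lemma:countable}
Let $C$ be a countable linear group with $h(C)\le n$. If an $RC$-module $A$ is flat over every finite subgroup of $C$, then $\pd_{RC}A\le n+1$.
\end{Lemma}
\begin{proof}
Let $B\le C$ be finitely generated and let $B_0\le B$ be torsion-free of finite index. Then $\cd B_0\le n+1$, so $B$ has a finite dimensional model for $\uE B$. Tensoring its cellular chain complex with $A$ gives a flat $RB$-resolution of $A$ of finite length.

Let $e$ be the flat dimension of $A$ over $RB$, and suppose that $e>n$. The functor $\Tor_e^{RB}(-,A)$ is left exact, and every module $V$ embeds in $\Ind_{B_0}^BV$ since the index is finite. As $A$ is $R$-flat,
\[ \Tor_e^{RB}(\Ind_{B_0}^BV,A)\cong H_e(B_0,V\otimes_RA)=0 . \]
Hence $\Tor_e^{RB}(-,A)=0$, a contradiction.

Taking the direct limit over $B$ shows that $A$ has flat dimension at most $n$ over the countable ring $RC$. The result follows.
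\end{proof}

\subsection{Short Complexes}

We call a non-negative complex $W$ of projective modules \emph{$r$-short} if $H_j(W)=0$ for $j>r$ and the module
\[ Q_r(W)=\coker(W_{r+1}\longrightarrow W_r) \]
is projective. A module with an $r$-short projective resolution has projective dimension at most $r$. The following is a form of Auslander's lemma.

\begin{Lemma}\label{lemma:Auslander}
Let a complex $W$ of projectives be the union of a continuous well-ordered chain of subcomplexes $W^\alpha$. If $W^0$ and all $W^{\alpha+1}/W^\alpha$ are $r$-short, then so is $W$.
\end{Lemma}
\begin{proof}
The vanishing of homology follows by transfinite induction. Because $H_{r+1}(W^{\alpha+1}/W^\alpha)=0$, the snake lemma gives exact sequences
\[ 0\longrightarrow Q_r(W^\alpha)\longrightarrow Q_r(W^{\alpha+1})\longrightarrow Q_r(W^{\alpha+1}/W^\alpha)\longrightarrow 0 . \]
These split, and $Q_r$ commutes with direct limits. So $Q_r(W)$ is a direct sum of projectives.
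\end{proof}

\subsection{Coset Complexes}\label{subsection:cosets}

Let $H_\bullet=(H_1,\dots,H_m)$ be subgroups of $G$, where $m\ge0$. The \emph{coset complex} $\Delta(G;H_\bullet)$ has vertices $(i,gH_i)$, and a set of vertices spans a simplex if the cosets have a common element, compare \cite{AbelsHolz}. We call $i$ the \emph{type} of the vertex $(i,gH_i)$.

Let $EG$ be the simplicial set whose $j$-simplices are the elements of $G^{j+1}$. Let $Y(G;H_\bullet)\subseteq EG$ consist of the tuples which lie in a single left coset of some $H_i$. The tuples from any non-empty subset of $G$ form a contractible simplicial set, so $Y(G;H_\bullet)\simeq\Delta(G;H_\bullet)$ by the nerve lemma. Thus
\[ D(G;H_\bullet)=C_*\bigl(EG,\,Y(G;H_\bullet)\bigr) \]
is a complex of free $\ZZ G$-modules with
\begin{equation}\label{eq:nerve}
H_j\bigl(D(G;H_\bullet)\bigr)\cong\widetilde H_{j-1}\bigl(\Delta(G;H_\bullet)\bigr).
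\end{equation}

Let $C$ be a further subgroup. A tuple from $C$ lies in one coset of $H_i$ if and only if it lies in one coset of $C\cap H_i$. Comparing bases, we get
\begin{equation}\label{eq:excision}
C_*\bigl(Y(G;H_\bullet,C),\,Y(G;H_\bullet)\bigr)\cong\Ind_C^G D(C;C\cap H_\bullet).
\end{equation}

\subsection{Elementary Submodels}\label{subsection:models}

Given $G\le\GL_d(K)$, fix an uncountable regular cardinal $\theta$ such that $G$ and $K$ belong to $\mathcal H_\theta$, the set of sets of hereditary cardinality less than $\theta$. By a \emph{model} we mean an elementary submodel $N$ of $(\mathcal H_\theta,\in)$ with $|N|<\theta$ and $G,K\in N$.

We need only the basic properties. Every model is an element of $\mathcal H_\theta$. If $\aleph_0\le\kappa<\theta$, then any subset of $\mathcal H_\theta$ of cardinality at most $\kappa$ is contained in a model of cardinality at most $\kappa$. The union of an increasing chain of models is a model, provided its cardinality is less than $\theta$. A model $N$ contains everything definable in $\mathcal H_\theta$ from its elements, and it contains the members of each finite set belonging to it. Finally, a true existential statement with parameters in $N$ has a witness in $N$. We refer to this last property as \emph{elementarity}.

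In particular, if a group or a field belongs to $N$ then its intersection with $N$ is a subgroup or a subfield. A \emph{tower} is a finite sequence $N_\bullet=(N_1,\dots,N_m)$ of models such that $N_i\in N_j$ whenever $i<j$.

\section{Smith Theory}\label{section:Smith}

In this section $p$ is a prime, $n\ge0$, and homology has coefficients in $\FF_p$.

\subsection{Unions of Fixed Point Sets}

If a group $P$ acts on $Z$ and $Q\le P$, we write $Z^{>Q}$ for the set of points whose stabiliser strictly contains $Q$. The next lemma is classical Smith theory \cite[Chapter III]{Bredon}. We give the proof because the bound must not depend on the order of $P$.

\begin{Lemma}\label{lemma:Smith}
Let $P$ be a finite $p$-group and $(Z,A)$ a finite dimensional $P$-CW-pair with $H_j(Z,A)=0$ for $j>n$. Then for all $j>n$,
\[ H_j(Z^P,A^P)=0 \qquad\text{and}\qquad H_j(Z,A\cup Z^{>1})=0 . \]
\end{Lemma}
\begin{proof}
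We use induction on $|P|$, the trivial group being clear. Let $C=\langle c\rangle$ be a central subgroup of order $p$. Put $t=1-c$, $W=C_*(Z,A)$ and $W'=C_*(Z^C,A^C)$. In each degree $W$ is the sum of $W'$ and a free $\FF_pC$-module, so there are exact sequences of complexes
\[ 0\longrightarrow W'\oplus t^{p-1}W\longrightarrow W\longrightarrow tW\longrightarrow 0, \]
\[ 0\longrightarrow W'\oplus tW\longrightarrow W\longrightarrow t^{p-1}W\longrightarrow 0 . \]
All these complexes are bounded. Downward induction on $j$ now shows that $W'$, $tW$ and $t^{p-1}W$ have no homology in degrees $j>n$. The first assertion follows by applying the inductive hypothesis to $P/C$ acting on $(Z^C,A^C)$.

The complex $t^{p-1}W$ is isomorphic to the chain complex of the $P/C$-pair $(Z/C,(A\cup Z^C)/C)$. A point lies in $Z^{>1}$ if and only if it lies in $Z^C$ or its image in $Z/C$ has non-trivial stabiliser in $P/C$. So by the inductive hypothesis,
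\[ \overline W=C_*\bigl(Z/C,(A\cup Z^{>1})/C\bigr) \]
has no homology above degree $n$. Finally $C_*(Z,A\cup Z^{>1})$ is free over $\FF_pC$, and the powers of $t$ filter it with $p$ quotients isomorphic to $\overline W$.
\end{proof}

\begin{Lemma}\label{lemma:unions}
Let $P$ be a finite $p$-group and $Z$ a finite dimensional $P$-CW-complex with $H_j(Z)=0$ for $j>n$. Let $\mathcal S$ be any set of subgroups of $P$, and put $U=\bigcup_{Q\in\mathcal S}Z^Q$. Then $H_j(Z,U)=0$ for $j>n$.
\end{Lemma}
\begin{proof}
List the subgroups containing no member of $\mathcal S$ as $Q_1,\dots,Q_r$, with orders non-increasing. Put $U_i=U\cup Z^{Q_1}\cup\dots\cup Z^{Q_i}$. Then $U_0=U$, $U_r=Z$ and $Z^{Q_i}\cap U_{i-1}=Z^{>Q_i}$. It is therefore enough to show that $H_j(Z^Q,Z^{>Q})=0$ for every $Q\le P$ and $j>n$.

By Lemma \ref{lemma:Smith}, $Z^Q$ has no homology above degree $n$. A proper subgroup of a finite $p$-group is properly contained in its normaliser. Hence $Z^{>Q}$ is the set of points of $Z^Q$ with non-trivial stabiliser in $N_P(Q)/Q$. Now apply Lemma \ref{lemma:Smith} to this group.
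\end{proof}

\subsection{Commuting Complexes}

For a subset $T$ of a group, let $\mathcal K(T)$ be the simplicial complex with vertex set $T$ whose simplices are the finite sets of pairwise commuting elements.

\begin{Prop}\label{prop:commuting}
Let $\Lambda$ be a normal subgroup of $\Gamma$ such that $\Gamma/\Lambda$ is a finite abelian $p$-group. Suppose that every finitely generated subgroup of $\Lambda$ is residually a finite $p$-group and has homological dimension at most $n$. If $T\subseteq\Gamma$ is a finite set of elements of finite order, then
\[ \widetilde H_j(\mathcal K(T))=0\qquad\text{for all } j\ge n . \]
\end{Prop}
\begin{proof}
We may assume that $T$ is non-empty and generates $\Gamma$, so that $\Lambda$ is finitely generated. Since $\Lambda$ is torsion-free, finite subgroups of $\Gamma$ embed in $\Gamma/\Lambda$ and are abelian. Thus a subset of $T$ is a simplex if and only if it generates a finite subgroup.

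Choose a normal subgroup $\Lambda'$ of $p$-power index in $\Lambda$ which contains no non-trivial commutator $[\tau,\tau']$ with $\tau,\tau'\in T$. After intersecting its finitely many conjugates we may assume that $\Lambda'$ is normal in $\Gamma$. Then $P=\Gamma/\Lambda'$ is a finite $p$-group.

As $\vcd\Gamma\le n+1$, there is a finite dimensional model $X$ for $\uE\Gamma$. The $P$-CW-complex $Z=X/\Lambda'$ is a $K(\Lambda',1)$, so it has no homology above degree $n$. Put
\[ Y=\bigcup_{\tau\in T}X^\tau,\qquad U=\bigcup_{\tau\in T}Z^\tau . \]

The nerve of the first cover is $\mathcal K(T)$, and its non-empty intersections are contractible. We claim that the nerve of the second cover is also $\mathcal K(T)$. It certainly contains $\mathcal K(T)$. Conversely, suppose that $S\subseteq T$ fixes a point of $Z$. The stabiliser of this point in $P$ is the image of a finite subgroup of $\Gamma$, so it is abelian. Hence the elements of $S$ commute modulo $\Lambda'$, and by the choice of $\Lambda'$ they commute.

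A space covered by finitely many subcomplexes has a map to the nerve of the cover, which is natural up to homotopy. By the nerve lemma the composite
\[ Y\longrightarrow U\longrightarrow\mathcal K(T) \]
is a homotopy equivalence, so $\widetilde H_j(Y)\to\widetilde H_j(U)$ is injective. For $j\ge n$ the map $\widetilde H_j(U)\to\widetilde H_j(Z)$ is injective as well, by Lemma \ref{lemma:unions}. But $Y\to Z$ factors through the contractible space $X$. Therefore $\widetilde H_j(\mathcal K(T))\cong\widetilde H_j(Y)=0$.
\end{proof}

\section{Tensor Powers of Linear Groups}\label{section:powers}

In this section $G\le\GL_d(K)$ is a linear group, and models are as in Section \ref{subsection:models}.

\subsection{Construction}\label{subsection:construction}

Fix a prime $p$. Let $N$ be a model, let $F\in N$ be a field of characteristic zero, and let $J\in N$ be a subgroup of $\GL_d(F)$. Put $k=F\cap N$.

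The roots in $F$ of a non-zero polynomial over $k$ form a finite set belonging to $N$, so they lie in $k$. Thus $k$ is algebraically closed in $F$. Since the characteristic is zero, $F/k$ is a regular extension, and the $p$-fold tensor power
\[ F^{\otimes_k p}=F\otimes_k\dots\otimes_kF \]
is an integral domain. Let $F'$ be its field of fractions, and for $s\in\ZZ/p$ let $\iota_s:F\to F'$ be the inclusion of the $s$th factor. Ring homomorphisms act on matrices entrywise, and we define
\[ J'=\langle\,\iota_s(J): s\in\ZZ/p\,\rangle\le\GL_d(F^{\otimes_kp}). \]

Cyclic permutation of the factors gives an automorphism $\sigma$ of $F'$ with $\sigma\iota_s=\iota_{s+1}$, and $\sigma$ preserves $J'$. The multiplication map $F^{\otimes_kp}\to F$ is $\sigma$-invariant and carries $J'$ onto $J$.

Suppose that $\alpha\in N$ is an automorphism of $F$ with $\alpha(J)=J$. Then $\alpha(k)=k$, so applying $\alpha$ to every factor defines an automorphism of $F'$. We denote it by $\alpha$ too. It preserves $J'$ and commutes with $\sigma$, with each $\iota_s$ and with the multiplication map.

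Part (2) of the next lemma is the usual construction of a Morley sequence, carried out inside $J$.

\begin{Lemma}\label{lemma:power}
With this notation:
\begin{enumerate}
\item An element $g\in J$ satisfies $\iota_0(g)=\iota_1(g)$ if and only if $g\in N$.
\item Every finitely generated subgroup of $J'$ is isomorphic to a subgroup of $J$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $a\in F$ we have $a\otimes1=1\otimes a$ in $F\otimes_kF$ if and only if $a\in k$. A matrix belongs to $N$ if and only if its entries do. This proves (1).

For (2), let $g_1,\dots,g_r\in J$ be a list closed under taking inverses. It suffices to embed the group generated by all the $\iota_s(g_i)$. Let $a\in F^{rd^2}$ be the tuple of entries of $g_1,\dots,g_r$, and let $X$ be a corresponding tuple of variables. Choose generators $f_1,\dots,f_l$ for the ideal of polynomials in $k[X]$ vanishing at $a$. Let $k_0\subseteq k$ be the subfield generated by their coefficients, and put
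\[ A=k_0[X]/(f_1,\dots,f_l). \]
Evaluation at $a$ gives an injection $k\otimes_{k_0}A\to F$. It restricts to an injection $k'\otimes_{k_0}A\to F$ for every field $k_0\subseteq k'\subseteq k$.

We choose $a_0,\dots,a_{p-1}\in k^{rd^2}$ recursively. Given $a_0,\dots,a_{s-1}$, let
\[ k_s=k_0(a_0,\dots,a_{s-1})\subseteq k . \]
This field is generated by finitely many elements of $N$, so it belongs to $N$. Consider the following statement, whose parameters lie in $N$:
\begin{quote}
There is an $r$-tuple of elements of $J$ such that the polynomials in $k_s[X]$ vanishing on its entries form the ideal generated by $f_1,\dots,f_l$.
\end{quote}
It is true, as $(g_1,\dots,g_r)$ shows. By elementarity it has a witness in $N$, and we let $a_s$ be the tuple of entries of this witness.

Evaluation at $a_s$ is an injection $k_s\otimes_{k_0}A\to F$. By induction on $s$, evaluation at $(a_0,\dots,a_{p-1})$ is therefore an injection $A^{\otimes_{k_0}p}\to F$. Evaluation at $(\iota_0(a),\dots,\iota_{p-1}(a))$ is also injective, being the composite
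\[ A^{\otimes_{k_0}p}\longrightarrow (k\otimes_{k_0}A)^{\otimes_kp}\longrightarrow F^{\otimes_kp}. \]
So the two image rings are isomorphic, by an isomorphism taking $\iota_s(a)$ to $a_s$. It takes each matrix $\iota_s(g_i)$ to an element of $J$, and so gives the required embedding.
\end{proof}

\subsection{Technical Results}\label{subsection:technical}

Let $N_\bullet=(N_1,\dots,N_m)$ be a tower and put $H_i=G\cap N_i$. Starting from $(F_0,G_0)=(K,G)$, let $(F_i,G_i)$ be the result of applying the construction above to $(F_{i-1},G_{i-1})$ and the model $N_i$. Let $\sigma_i$ be the cyclic permutation which arises at this step.

This is legitimate because $N_\bullet$ is a tower. Everything produced in the first $i-1$ steps is definable from $G$, $K$, $p$ and $N_1,\dots,N_{i-1}$, so it belongs to $N_i$. This applies in particular to the automorphisms $\sigma_1,\dots,\sigma_{i-1}$ of $F_{i-1}$, which therefore extend to $F_i$. After $m$ steps we have an action of $E=(\ZZ/p)^m$ on $G_m$. We write $\sigma_1,\dots,\sigma_m$ also for the basis of $E$.

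Using $\iota_0$ at each step we regard
\[ G=G_0\le G_1\le\dots\le G_m . \]
The embedding $G\to G_{i-1}$ belongs to $N_i$, so an element of $G$ lies in $N_i$ if and only if its image does. By Lemma \ref{lemma:power}(1),
\begin{equation}\label{eq:fixed}
H_i=\{g\in G:\sigma_i(g)=g\}.
\end{equation}
The multiplication maps compose to an $E$-invariant homomorphism $\mu:G_m\to G$. Let $\Lambda$ be its kernel.

\begin{Lemma}\label{lemma:kernel}
Every finitely generated subgroup $B$ of $\Lambda$ is torsion-free, is residually a finite $p$-group, and satisfies $\hd B\le h(G)$.
\end{Lemma}
\begin{proof}
Put $A_0=K$, and let $A_i\subseteq F_i$ be the subring generated by the $\iota_s(A_{i-1})$. Then $G_i\le\GL_d(A_i)$, and multiplication maps $A_i$ to $A_{i-1}$. So $\mu$ is induced by a ring homomorphism $A_m\to K$.

Choose a finitely generated subring $A\subseteq A_m$ with $B\le\GL_d(A)$, and let $\mathfrak q$ be the kernel of $A\to K$. The localisation $A_{\mathfrak q}$ is a noetherian local domain, and it contains $\QQ$ because $K$ has characteristic zero. Let $\mathfrak m$ be its maximal ideal. Then $B\le 1+M_d(\mathfrak m)$.

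The subgroups $1+M_d(\mathfrak m^j)$ form a central series of this group whose factors are rational vector spaces. Their intersection is trivial by Krull's intersection theorem. Thus $B$ is residually torsion-free nilpotent, and in particular torsion-free. Finitely generated torsion-free nilpotent groups are residually finite $p$-groups for every prime $p$ \cite{Gruenberg}, so $B$ is one too. Finally, $m$ applications of Lemma \ref{lemma:power}(2) embed $B$ in $G$, which gives $\hd B\le h(G)$.
\end{proof}

To a vertex $v=(i,gH_i)$ of $\Delta(G;H_\bullet)$ we assign the element
\[ \tau_v=g\sigma_ig^{-1}=g\,\sigma_i(g)^{-1}\cdot\sigma_i\in G_m\rtimes E . \]
By \eqref{eq:fixed} this assignment is well defined and injective. Each $\tau_v$ has order $p$, and it lies in $\Lambda\rtimes E$ because $\mu$ is $E$-invariant.

\begin{Prop}\label{prop:identification}
A non-empty finite set $S$ of vertices spans a simplex of $\Delta(G;H_\bullet)$ if and only if the elements $\tau_v$, for $v\in S$, commute pairwise.
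\end{Prop}
\begin{proof}
If the cosets have a common element $g$, then all the $\tau_v$ lie in the abelian group $gEg^{-1}$.

Conversely, suppose the $\tau_v$ commute. They generate a finite subgroup of $\Lambda\rtimes E$, which embeds in $E$ since $\Lambda$ is torsion-free. So the vertices in $S$ have distinct types. We argue by induction on $|S|$, the case $|S|=1$ being clear.

Let $i$ be the largest type which occurs, and let $I$ be the set of the other types. By induction the cosets with types in $I$ have a common element. After translating by an element of $G$, we may assume that $S$ consists of the vertices $(j,H_j)$ for $j\in I$ and one vertex $(i,gH_i)$.

Regard $g$ as an element of $G_{i-1}$, and let $\iota_0,\iota_1:G_{i-1}\to G_i$ be the maps from the $i$th step. For $j\in I$ the element $\sigma_j$ commutes with $g\sigma_ig^{-1}$, so it fixes
\[ g\,\sigma_i(g)^{-1}=\iota_0(g)\,\iota_1(g)^{-1}. \]
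As $j<i$, the automorphism $\sigma_j$ commutes with $\iota_0$ and $\iota_1$. Rearranging, we obtain
\[ \iota_0\bigl(g^{-1}\sigma_j(g)\bigr)=\iota_1\bigl(g^{-1}\sigma_j(g)\bigr). \]
By Lemma \ref{lemma:power}(1), the element $c_j=g^{-1}\sigma_j(g)$ of $G_{i-1}$ belongs to $N_i$.

The finite system of equations
\[ x^{-1}\sigma_j(x)=c_j\qquad(j\in I), \]
read in $G_{i-1}$, has all its parameters in $N_i$ and has the solution $g\in G$. By elementarity it has a solution $y\in G\cap N_i=H_i$. For $j\in I$ we now have
\[ \sigma_j(gy^{-1})=gc_jc_j^{-1}y^{-1}=gy^{-1}, \]
so $gy^{-1}\in H_j$ by \eqref{eq:fixed}. Since also $gy^{-1}\in gH_i$, the cosets have a common element.
\end{proof}

\begin{Theorem}\label{thm:vanishing}
Suppose that $h(G)\le n<\infty$. Let $N_\bullet$ be a tower and $\Delta$ a full subcomplex of $\Delta(G;G\cap N_\bullet)$. Then $\widetilde H_j(\Delta;\ZZ)=0$ for $j\ge n$, and $\widetilde H_{n-1}(\Delta;\ZZ)$ is torsion-free.
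\end{Theorem}
\begin{proof}
Both conclusions pass to direct limits, so we may assume that $\Delta$ is finite. Let $p$ be any prime and carry out the construction above. By Proposition \ref{prop:identification}, $\Delta$ is isomorphic to $\mathcal K(T)$, where $T=\{\tau_v: v \text{ a vertex of }\Delta\}$. By Lemma \ref{lemma:kernel}, Proposition \ref{prop:commuting} applies to $\Lambda\rtimes E$. Hence $\widetilde H_j(\Delta;\FF_p)=0$ for $j\ge n$.

This holds for every $p$, and the integral homology of $\Delta$ is finitely generated. The universal coefficient theorem completes the proof.
\end{proof}

\subsection{Induction on Cardinality}

\begin{Theorem}\label{thm:main}
Let $G$ be a linear group and $R$ a subring of $\QQ$. If an $RG$-module $L$ is projective over every finite subgroup of $G$, then $\pd_{RG}L\le 2h(G)+1$.
\end{Theorem}
\begin{proof}
We may assume that $n=h(G)$ is finite. For a tower $N_\bullet$ write $Y(N_\bullet)$ for $Y(G;G\cap N_\bullet)$. If $(N_\bullet,M)$ is a tower, put
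\[ W(N_\bullet\mid M)=L\otimes C_*\bigl(Y(N_\bullet,M),\,Y(N_\bullet)\bigr). \]
The module $L$ is projective over the trivial subgroup, hence $R$-free. So this is a complex of free $RG$-modules. We prove the following by induction on the infinite cardinal $\kappa<\theta$.
\begin{quote}
$(\star_\kappa)$ For every tower $N_\bullet$ and every set $A\subseteq\mathcal H_\theta$ with $|A|\le\kappa$, there is a model $M\supseteq A$ with $|M|\le\kappa$ such that $(N_\bullet,M)$ is a tower and $W(N_\bullet\mid M)$ is $(2n+1)$-short.
\end{quote}

First let $\kappa=\aleph_0$. Take any countable model $M\supseteq A\cup\{N_1,\dots,N_m\}$. Put $H_i=G\cap N_i$, $C=G\cap M$ and $D=D(C;C\cap H_\bullet)$. By \eqref{eq:excision},
\[ W(N_\bullet\mid M)\cong\Ind_C^G(L\otimes D), \]
so it suffices to show that $L\otimes D$ is $(2n+1)$-short over $RC$.

If finitely many cosets $cH_i$ with $c\in C$ have a common element, then by elementarity they have one in $C$. Thus $\Delta(C;C\cap H_\bullet)$ is a full subcomplex of $\Delta(G;H_\bullet)$. By Theorem \ref{thm:vanishing} and \eqref{eq:nerve}, we have $H_j(D)=0$ for $j>n$, and $H_n(D)$ is torsion-free.

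The abelian group $Q=Q_n(D)$ is torsion-free, since $Q/H_n(D)$ embeds in $D_{n-1}$. Hence $L\otimes Q$ is flat over every finite subgroup of $C$, and Lemma \ref{lemma:countable} gives $\pd_{RC}(L\otimes Q)\le n+1$. Now
\[ \cdots\longrightarrow L\otimes D_{n+1}\longrightarrow L\otimes D_n\longrightarrow L\otimes Q\longrightarrow0 \]
is a free resolution, and its $(n+1)$th syzygy is $Q_{2n+1}(L\otimes D)$. This module is therefore projective, which proves $(\star_{\aleph_0})$.

Next let $\kappa$ be uncountable, and write $A\subseteq\{a_\alpha:\alpha<\kappa\}\subseteq\mathcal H_\theta$. We define an increasing chain of models $M_\alpha$, for $\alpha\le\kappa$, such that $|M_\alpha|\le|\alpha|+\aleph_0$ and $(N_\bullet,M_\alpha)$ is a tower.
\begin{itemize}
\item $M_0$ is given by $(\star_{\aleph_0})$, applied to $N_\bullet$ and the empty set.
\item $M_{\alpha+1}$ is given by $(\star_{|\alpha|+\aleph_0})$, applied to the tower $(N_\bullet,M_\alpha)$ and the set $M_\alpha\cup\{a_\alpha\}$.
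\item At limit ordinals we take unions.
\end{itemize}
A simplex of $EG$ involves only finitely many elements, so the complexes $W^\alpha=W(N_\bullet\mid M_\alpha)$ form a continuous chain. Since $M_\alpha\subseteq M_{\alpha+1}$ we have $Y(N_\bullet,M_\alpha,M_{\alpha+1})=Y(N_\bullet,M_{\alpha+1})$, and so
\[ W^{\alpha+1}/W^\alpha\cong W(N_\bullet,M_\alpha\mid M_{\alpha+1}). \]
These quotients and $W^0$ are $(2n+1)$-short. By Lemma \ref{lemma:Auslander} so is $W^\kappa$, and $M=M_\kappa$ satisfies $(\star_\kappa)$.

Finally apply $(\star_\kappa)$ to the empty tower and the set $A=G$, with $\kappa=|G|+\aleph_0$. Then $G\cap M=G$, and the resulting complex is $L\otimes C_*(EG)$. This is a $(2n+1)$-short free resolution of $L$.
\end{proof}

\begin{Cor}\label{cor:torsion-free}
If $G$ is a torsion-free linear group then $\hd G\le \cd G\le 2\hd G+1$.
\end{Cor}
\begin{proof}
The first inequality holds for all groups. For the second, note that $h(G)=\hd G$ and take $L=R=\ZZ$ in Theorem \ref{thm:main}.
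\end{proof}

By the Eilenberg--Ganea theorem \cite[\S VIII.7]{Brown}, a linear group thus has a finite dimensional $K(G,1)$ if and only if its finitely generated subgroups have bounded cohomological dimension.

\begin{Example}
Mal'cev's local theorem says that a group is linear of degree $d$ in characteristic zero if all its finitely generated subgroups are \cite[Chapter 2]{Wehrfritz}. So every hypothesis of Corollary \ref{cor:torsion-free} can be checked on finitely generated subgroups. Suppose for instance that each finitely generated subgroup of $G$ is isomorphic to a torsion-free discrete subgroup of $\SL_d(\mathbb R)$, with $d$ fixed. These subgroups act freely and properly on a symmetric space of dimension $\frac12d(d+1)-1$. Hence $\cd G\le d^2+d-1$, however large $G$ is.
\end{Example}

The additive group $\QQ$ is linear, with $\hd\QQ=1$ and $\cd\QQ=2$. So the best one could hope for is the following.

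\begin{Question}
Is $\cd G\le\hd G+1$ for every torsion-free linear group $G$?
\end{Question}

\section{Groups with Torsion}\label{section:torsion}

The Gorenstein cohomological dimension $\Gcd G$ is the Gorenstein projective dimension of the trivial $\ZZ G$-module $\ZZ$. We use three of its properties, see \cite{BDT} and \cite[\S2]{EGR}. It does not increase on passing to subgroups. It equals $\cd G$ when $\cd G$ is finite. If there is a $\ZZ$-split monomorphism of $\ZZ G$-modules $\ZZ\to L$ with $L$ free over $\ZZ$, then $\Gcd G\le\pd_{\ZZ G}L$.

\begin{Cor}\label{cor:Gcd}
If $G$ is a linear group then $h(G)\le\Gcd G\le 2h(G)+1$ and $\cd_{\QQ}G\le 2h(G)+1$.
\end{Cor}
\begin{proof}
The bound on $\cd_\QQ G$ is Theorem \ref{thm:main} with $L=R=\QQ$. The module of bounded functions $G\to\ZZ$ is free over every finite subgroup \cite[Lemma 3.4]{Benson}, and the inclusion of the constants is $\ZZ$-split. Applying Theorem \ref{thm:main} to this module gives $\Gcd G\le2h(G)+1$.

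For the lower bound assume that $\Gcd G<\infty$, and let $B\le G$ be finitely generated and torsion-free. A finitely generated unipotent subgroup $U$ of $B$ is torsion-free nilpotent, so its Hirsch length is $\cd U=\Gcd U\le\Gcd G$. By the theorem of Alperin and Shalen $\cd B$ is finite. Hence $\hd B\le\cd B=\Gcd B\le\Gcd G$.
\end{proof}

L\"uck proved that $G$ has a finite dimensional model for $\uE G$ provided two conditions hold: the lengths of chains of finite subgroups are bounded, and the $\ZZ G$-modules which are projective over all finite subgroups have bounded projective dimension \cite[Theorem 1.10]{Luck}.

\begin{Cor}
Let $G$ be a linear group with a bound on the lengths of chains of finite subgroups. Then $G$ has a finite dimensional model for $\uE G$ if and only if its finitely generated subgroups have bounded virtual cohomological dimension.
\end{Cor}
\begin{proof}
If $h(G)<\infty$, combine Theorem \ref{thm:main} with L\"uck's theorem. Conversely, torsion-free subgroups act freely on any model for $\uE G$.
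\end{proof}

\begin{Remark}
Theorem \ref{thm:main} fails in characteristic $p>0$. An elementary abelian $p$-group $G$ of cardinality $\aleph_\omega$ embeds in $\GL_2$ of a field of characteristic $p$, and it has $h(G)=0$ and $\cd_\QQ G=\infty$. We do not know the answer to the following.
\end{Remark}

\begin{Question}
Let $G$ be a group of finite homological dimension which is linear over a field of positive characteristic. Is $\cd G$ finite?
\end{Question}

\end{document}
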